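\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tr}{\operatorname{tr}}

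\title[Embeddings into supergrassmannians]
{Smooth superschemes with projective even part embed into supergrassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove that a smooth superscheme, or a compact complex supermanifold, embeds into a supergrassmannian as soon as its even part is projective. In the algebraic case the embedding can be made equivariant for an action of a smooth connected algebraic supergroup. The key is a splitting principle: in characteristic zero, every smooth superscheme has a canonical finite flat cover by a split one. We also show that every connected smooth superscheme is the quotient sheaf of an affine superscheme by an algebraic supergroup, and we prove a local structure theorem for smooth superstacks.
\end{abstract}

\maketitle

\section*{Introduction}

This paper is about the ambient spaces of algebraic supergeometry. The ground field $K$ is algebraically closed, of characteristic $\neq 2$. Superschemes are separated and of finite type over $K$, and algebraic supergroups are affine. The \emph{even part} $X_{ev}$ of a superscheme $X$ is the ordinary scheme obtained by setting all odd functions equal to zero.

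Masuoka and Zubkov \cite{mz} proved that the quotient sheaf $G \tilde{/} H$ of an algebraic supergroup by a closed supersubgroup is a superscheme. They also showed that its even part is $G_{ev} \tilde{/} H_{ev}$, and that it is affine exactly when its even part is. Where the classical argument puts $G/H$ into a projective space, theirs puts it into a supergrassmannian. This change cannot be avoided. In characteristic zero most supergrassmannians do not embed into any projective superspace, although their even parts are projective \cite{man, ps}. The reason is that an ample line bundle on $X_{ev}$ need not extend to $X$, even after it is replaced by a power.

The idea that supergrassmannians should take over the role of projective spaces goes back to Manin \cite{man}; see also \cite{noja}. It leads to the first of the following questions. The other two ask how much of the picture in \cite{mz} survives when there is no transitive action.

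\begin{itemize}
\item[(Q1)]
Does every smooth superscheme with projective even part embed into a supergrassmannian?
\item[(Q2)]
If a smooth connected algebraic supergroup acts on it, is there an equivariant embedding?
\item[(Q3)]
Is every connected smooth superscheme the quotient sheaf of an affine superscheme by a free action of an algebraic supergroup?
\end{itemize}

For ordinary varieties, (Q2) is answered by a theorem of Sumihiro \cite{sum}, and (Q3) by work of Jouanolou and Thomason; see \cite{wei, tot}. In the super context, LeBrun, Poon and Wells \cite{lpw} showed that a compact complex supermanifold embeds into a projective superspace iff it carries a positive line bundle. Beyond this case, (Q1) was known for homogeneous superschemes \cite{mz, fkt}, and Cacciatori, Noja and Re \cite{cnr} proved it for the non-projected supermanifolds of dimension $2|2$ over $\bP^2$. To our knowledge the general case has been open.

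We show that the answer to all three questions is yes. Call $X$ \emph{locally split} if it is locally isomorphic to $X_{ev} \times \bA^{0|m}$ for some fixed $m$. Connected smooth superschemes are locally split, but the definition allows $X_{ev}$ to be singular.

\begin{theorem}\label{mainthm}
Let an algebraic supergroup $G$ act on a locally split superscheme $X$. The following are equivalent:
\begin{itemize}
\item[(1)]
there is a $G$-equivariant immersion of $X$ into a supergrassmannian of a finite-dimensional $G$-supermodule;
\item[(2)]
$X_{ev}$ has a $G_{ev}$-linearized ample line bundle.
\end{itemize}
In particular, $X$ admits an immersion (resp., a closed immersion) into a supergrassmannian iff $X_{ev}$ is quasi-projective (resp., projective).
\end{theorem}

This answers (Q1). Together with Sumihiro's theorem it answers (Q2); see Corollary \ref{sumihiro}. Some hypothesis on $X$ is necessary: in characteristic zero there is a singular superscheme with even part $\bP^3$ which embeds into no supergrassmannian (Proposition \ref{example}).

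In positive characteristic, a familiar argument with the Frobenius map extends a power of any line bundle from $X_{ev}$ to $X$. So the difficulty lies in characteristic zero, where we use the following splitting principle. Recall that $Y$ is \emph{split} if $\cO_Y$ is the exterior algebra of a locally free sheaf on $Y_{ev}$.

\begin{theorem}\label{splitthm}
Let $X$ be a smooth superscheme in characteristic zero, or a complex supermanifold, of dimension $n|m$. There is a canonical morphism $\pi : Y \to X$ such that $Y$ is split and $\pi$ is, locally on $X$, a projection $X \times \bA^{0|e} \to X$. The number $e$ depends only on $n$ and $m$.
\end{theorem}

Every line bundle on $X_{ev}$ extends to $Y$, and the direct image of the extension is a vector bundle on $X$. These direct images give the embeddings. They also give the following results.

\begin{itemize}
\item
A Kodaira embedding theorem: all compact complex supermanifolds of dimension $n|m$ with projective even part embed into one and the same supergrassmannian (Theorem \ref{kodaira}).
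\item
On a connected smooth superscheme every coherent sheaf is a quotient of a locally free one, and (Q3) has a positive answer (Theorem \ref{quotient}).
\item
In characteristic zero, a smooth superstack with affine diagonal is \'etale locally the quotient of an affine superscheme by $GL(r|s)$, near any point whose stabilizer has reductive even part (Theorem \ref{stackthm}). This extends the theorem of Alper, Hall and Rydh \cite{ahr} to stabilizers which are in general not linearly reductive.
\end{itemize}

The cover in Theorem \ref{splitthm} is obtained by flowing out of $X_{ev}$ along odd vector fields. The end point of such a flow depends only on a finite jet of the vector field (Lemma \ref{jet}), and so no global vector field or connection is needed. Exponentials of nilpotent derivations are a standard tool in the splitting problem \cite{rot}, and Koszul \cite{kos} showed that a connection, when there is one, splits $X$ itself. A different covering of a supermanifold by a graded object appears in \cite{rv}; it adds even coordinates and is not finite. Producing vector bundles as direct images along a finite flat cover is a known device in the theory of stacks \cite{ehkv}. Flat covers by superprojective superschemes also occur in \cite{bhp}, where Hilbert superschemes are constructed for closed supersubschemes of supergrassmannians.

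Sections 1 and 2 reduce the embedding problem to finding a suitable cover. Section 3 constructs the cover, and Section 4 proves the main theorem. Section 5 contains the Kodaira embedding theorem and the answer to (Q3). Section 6, on superstacks, depends only on Section 1.

\section{Superschemes and their even parts}\label{sec-even}

By the Comparison Theorem (\cite{mz}, Theorem 5.14), a superscheme may be viewed either as a functor on supercommutative superalgebras or as a ringed space. Sheaves of modules are $\mathbb{Z}_2$-graded, their morphisms are even, and unadorned tensor products of algebras are over $K$.

Let $\cJ_X$ be the ideal generated by $\cO_{X,1}$. It is nilpotent and defines $X_{ev}$. Set
$$\cF_X = \cJ_X/\cJ_X^2 .$$
The fiber of $\cF_X$ at a closed point is dual to the odd tangent space. We also use the ordinary scheme $X_0 = (|X|, \cO_{X,0})$. It is of finite type, $\cO_X$ is coherent over it, and $X_{ev} \subseteq X_0$ is defined by a nilpotent ideal. Hence $X$ is affine iff $X_0$ is affine iff $X_{ev}$ is affine.

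A \emph{line bundle} on $X$ is a locally free sheaf $\cL$ of rank $1|0$. We call it \emph{ample} if its restriction to $X_{ev}$ is ample. For an even section $s$ of $\cL$, let $X_s$ be the open set on which $s$ generates $\cL$.

\begin{lemma}\label{ample}
Let $\cL$ be an ample line bundle on $X$, and let $s$ range over the even sections of its positive powers.

1. The affine open sets of the form $X_s$ are a base of the topology, and any two points lie in one of them.

2. If $f \in \cO_X(X_s)$, then $s^N f$ extends to $X$ for all large $N$.
\end{lemma}

\begin{proof}
The even component $\cL_0$ is a line bundle on $X_0$, and $\cL = \cL_0 \otimes_{\cO_{X_0}} \cO_X$. Ampleness is insensitive to nilpotent thickenings, so $\cL_0$ is ample. The statements are now standard properties of ample line bundles (\cite{ega}, II, 4.5 and I, 9.3), applied to the coherent sheaf $\cO_X$ on $X_0$.
\end{proof}

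For a locally free sheaf $\cV$ on a scheme $S$, let $\Pi\cV$ be the split superscheme with structure sheaf $\wedge_{\cO_S}(\cV^*)$. It has a retraction $\Pi\cV \to S$ onto its even part. If $X$ is locally split, then $\cF_X$ is locally free and $\bigoplus_i \cJ_X^i/\cJ_X^{i+1} = \wedge(\cF_X)$. A connected superscheme is smooth iff it is locally split and its even part is smooth; see the Appendix of \cite{mz2}.

\begin{definition}\label{def-cover}
A morphism $\pi : Y \to X$ is an \emph{odd cover} of relative dimension $0|e$ if, locally on $X$, it is isomorphic to the projection $X \times \bA^{0|e} \to X$.
\end{definition}

An odd cover identifies $Y_{ev}$ with $X_{ev}$, and $\pi_*$ takes locally free sheaves to locally free sheaves. Odd covers are stable under composition and base change.

\begin{lemma}\label{criterion}
Let $f : Y \to X$ be a morphism of superschemes.

1. If $f_{ev}$ is a closed immersion and $f$ is injective on the odd tangent spaces at all closed points, then $f$ is a closed immersion.

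2. If $X$ and $Y$ are locally split, $f_{ev}$ is an isomorphism, and $f$ is surjective on the odd tangent spaces at all closed points, then $f$ is an odd cover.
\end{lemma}

\begin{proof}
1. By Nakayama's Lemma, $\cF_X \to \cF_Y$ is surjective. So $\cO_X \to \cO_Y$ is surjective on the graded algebras associated to the filtrations by the powers of $\cJ_X$ and $\cJ_Y$. These filtrations are finite.

2. The map $\cF_X \to \cF_Y$ is a locally split injection. Locally, choose odd functions $\eta_1, \ldots, \eta_e$ on $Y$ which give a basis of its cokernel. Then $\cO_X \otimes \wedge(\eta_1, \ldots, \eta_e) \to \cO_Y$ is bijective on the associated graded algebras, and hence bijective.
\end{proof}

\begin{lemma}\label{frobenius}
Suppose $\mathrm{char}\, K = p > 0$. Let an algebraic group $H$ act on a superscheme $X$, and let $L$ be an $H$-linearized line bundle on $X_{ev}$. Then $L^p$ extends to an $H$-linearized line bundle on $X$.
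\end{lemma}

\begin{proof}
An even section of $\cJ_X$ is locally a sum of commuting elements of square zero, so its $p$-th power vanishes. Therefore $f \mapsto f^p$ induces a ring map $\cO_{X_{ev}} \to \cO_{X,0}$. This is a morphism $\phi_X : X \to X_{ev}$ over $\mathbb{F}_p$, natural in $X$. The bundle $\phi_X^* L$ restricts to $L^p$. The linearization of $L$ is an isomorphism of line bundles on $H \times X_{ev} = (H \times X)_{ev}$. By naturality, its pullback along $\phi_{H \times X}$ is a linearization of $\phi_X^* L$.
\end{proof}

The next lemma passes from the even part of a supergroup to the whole supergroup.

\begin{lemma}\label{induction}
Let an algebraic supergroup $G$ act on $X$, and set $H = G_{ev}$. Suppose that there is an $H$-equivariant odd cover $\pi : Y \to X$ with an $H$-linearized ample line bundle $\cL$ on $Y$. Then there is a $G$-equivariant odd cover $Y' \to X$ with a $G$-linearized ample line bundle on $Y'$.
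\end{lemma}

\begin{proof}
By the tensor product decomposition of $K[G]$ (\cite{mas}, Theorem 4.5; see \cite{mz}, Proposition 8.9), there is a closed supersubscheme $S \simeq \bA^{0|g}$ of $G$, supported at the identity, such that the multiplication $S \times H \to G$ is an isomorphism. Let $H$ act on $G \times Y$ by $h(\gamma, y) = (\gamma h^{-1}, hy)$. The quotient functor $Y'$ is represented by $S \times Y$, and $G \times Y \to Y'$ is a trivial $H$-torsor.

The supergroup $G$ acts on $Y'$ by left multiplication, and $(\gamma, y) \mapsto \gamma\pi(y)$ induces an equivariant morphism $Y' \to X$. This morphism is the composite of $\mathrm{id}_S \times \pi$, the automorphism $(s, x) \mapsto (s, sx)$ of $S \times X$, and the projection to $X$. So it is an odd cover. The pullback of $\cL$ to $G \times Y$ is $(G \times H)$-linearized, and descends to a $G$-linearized line bundle on $Y'$. On $Y'_{ev} = Y_{ev}$ this bundle agrees with $\cL$, so it is ample.
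\end{proof}

\section{Supergrassmannians}\label{sec-grass}

For a finite-dimensional supervector space $W$, let $Gr(W; r|s)$ be the functor which assigns to a superalgebra $R$ the set of projective quotients of $W \otimes R$ of rank $r|s$. Taking kernels identifies it with a supergrassmannian in the sense of \cite{mz}, Section 6. It is a smooth superscheme, and its even part is $Gr(W_0; r) \times Gr(W_1; s)$.

Let $W' \subseteq W$ have superdimension $r|s$. The quotients onto which $W' \otimes R$ maps isomorphically form an affine open subfunctor $Gr_{W'}$ (\cite{mz}, Lemma 6.7). For $w \in W$, the coordinates of the image of $w$ with respect to a basis of $W'$ are functions on $Gr_{W'}$.

\begin{prop}\label{embedding}
Let an algebraic supergroup $G$ act on a superscheme $X$. Suppose that there is a $G$-equivariant odd cover $\pi : Y \to X$ with a $G$-linearized ample line bundle $\cL$ on $Y$. Then $X$ has a $G$-equivariant immersion into some $Gr(W; r|s)$, where $W$ is a finite-dimensional $G$-supermodule.
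\end{prop}

\begin{proof}
We identify the underlying spaces of $X$ and $Y$. Replace $\cL$ by a power. By Lemma \ref{ample}, we can then find even sections $s_1, \ldots, s_t$ of $\cL$ such that the open sets $U_i = Y_{s_i}$ are affine, cover $X$, and trivialize $\pi$. For each $i$, choose a homogeneous basis $\{b_{ij}\}_j$ of $\cO_Y(U_i)$ over $\cO_X(U_i)$ with $b_{i1} = 1$. Choose also finitely many homogeneous generators $f_{ik}$ of the $K$-algebra $\cO_X(U_i)$.

For a large $N$, all the $s_i^{N-1} b_{ij}$ and $s_i^N f_{ik}$ extend to homogeneous sections $c_{ij}$ of $\cL^{N-1}$ and $g_{ik}$ of $\cL^N$ on $Y$. Set
$$\cE = \pi_*(\cL^N), \qquad w_{ij} = s_i c_{ij}.$$
The sheaf $\cE$ is $G$-linearized and locally free, say of rank $r|s$. So $\Gamma(X, \cE)$ is a $K[G]$-supercomodule, and it has a finite-dimensional $G$-supersubmodule $W$ containing all the $w_{ij}$ and $g_{ik}$. For fixed $i$, the $w_{ij}$ are a basis of $\cE$ over $U_i$. Hence $W \otimes \cO_X \to \cE$ is surjective, and defines an equivariant morphism
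$$\varphi : X \to Gr(W; r|s).$$

Let $W_{(i)} \subseteq W$ be the span of the $w_{ij}$. We claim that $\varphi^{-1}(Gr_{W_{(i)}}) = U_i$. We have just seen that the left side contains $U_i$. Let $y \notin U_i$ be a closed point. The fiber $\cE(y)$ is the space of sections of $\cL^N$ on $\pi^{-1}(y)$. All the $w_{ij}$ are multiples of $s_i$, so they vanish at the closed point of $\pi^{-1}(y)$ and cannot span $\cE(y)$. This proves the claim.

On $U_i$ we have $g_{ik} = f_{ik} w_{i1}$. So every $f_{ik}$ is the pullback of a function on $Gr_{W_{(i)}}$, and $U_i \to Gr_{W_{(i)}}$ is a closed immersion. Therefore $\varphi$ is a closed immersion into the open supersubscheme $\bigcup_i Gr_{W_{(i)}}$.
\end{proof}

\section{The odd exponential map}\label{sec-exp}

In this section $\mathrm{char}\, K = 0$, except in Remark \ref{obstruction}.

\subsection{}\label{exp1}
Let $A$ be a superalgebra, and write $f \mapsto \overline{f}$ for the quotient map onto $\overline{A} = A/AA_1$. Let $\fd$ be the $A_0$-module of odd $K$-linear derivations of $A$. Set
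$$\fa = \mathrm{Ker}(\overline{A} \otimes A_0 \to \overline{A}),$$
where the map is $a \otimes f \mapsto a\overline{f}$. Given an $\overline{A}$-superalgebra $R$, we have the superalgebra map
$$\varepsilon : R \otimes A \to R, \quad r \otimes f \mapsto r\overline{f}.$$
The space $R_1 \otimes \fd$ is a module over $\overline{A} \otimes A_0$. An element $D = \sum_{i=1}^k r_i \otimes \partial_i$ of this space acts on $R \otimes A$ as the even $R$-linear derivation with
$$D(1 \otimes f) = \sum_i r_i \otimes \partial_i f .$$
The $r_i$ are odd, so $D^{k+1} = 0$. Hence $\exp D$ is an automorphism of $R \otimes A$, and we obtain a superalgebra map
\begin{equation}\label{eD}
e_D : A \to R, \quad e_D(f) = \varepsilon\bigl((\exp D)(1 \otimes f)\bigr).
\end{equation}

\begin{lemma}\label{jet}
Suppose that the $A_0$-module $A_1$ is generated by $m$ elements. If $D' - D \in \fa^{m+1}(R_1 \otimes \fd)$, then $e_{D'} = e_D$.
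\end{lemma}

\begin{proof}
Let $\xi_1, \ldots, \xi_m$ generate $A_1$. Let $\Theta \subseteq R$ be the ideal generated by the elements $\theta_a = \varepsilon(D(1 \otimes \xi_a))$. These $m$ elements are odd, so $\Theta^{m+1} = 0$. Set $I = \varepsilon^{-1}(\Theta)$. Then $\varepsilon(I^{m+1}) = 0$.

We claim that $D(R \otimes A) \subseteq I$. If $f \in A_0$, then each $\partial_i f$ is odd, so $\varepsilon(D(1 \otimes f)) = 0$. By the Leibniz rule, $\varepsilon(D(1 \otimes f\xi_a)) = \overline{f}\theta_a$. The claim follows by $R$-linearity. In particular $D$ preserves $I$, and hence $I^{m+1}$.

The image of $\fa$ in $R \otimes A$ lies in $\mathrm{Ker}\, \varepsilon \subseteq I$. So $D' - D$ maps $R \otimes A$ into $I^{m+1}$. The same is then true of
$$D'^{\,j} - D^j = \sum_{a+b = j-1} D^a (D' - D) D'^{\,b}$$
for every $j \geq 1$. Therefore $\varepsilon \circ \exp D' = \varepsilon \circ \exp D$.
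\end{proof}

\subsection{}\label{exp2}
Let $X$ be locally split, of odd dimension $m$. The odd derivations of $\cO_X$ form a coherent sheaf $\cD$ on $X_0$. Let $\cP$ be the restriction to $X_{ev}$ of the sheaf of principal parts of order $m$ of $\cD$ (\cite{ega}, IV, 16.7). It is a coherent sheaf on $X_{ev}$. On an affine open set with coordinate superalgebra $A$, it is given by
$$P = (\overline{A} \otimes \fd)\big/\fa^{m+1}(\overline{A} \otimes \fd),$$
where $\overline{A}$ acts on the first factor. There is a morphism
$$\sigma : \cP \to \cF_X^*, \quad \sigma(a \otimes \partial)(\xi) = a\, \overline{\partial \xi} \quad (\xi \in A_1).$$
It is surjective, since a local splitting with odd coordinates $\xi_a$ provides the derivations $\partial/\partial\xi_a$.

\begin{prop}\label{cover}
Let $X$ be locally split. Let $\cV$ be a locally free sheaf of rank $d$ on $X_{ev}$, and let $\psi : \cV \to \cP$ be a surjection.

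1. These data determine an odd cover $\pi : \Pi\cV \to X$ of relative dimension $0|(d-m)$, which is the identity on $X_{ev}$.

2. If an algebraic group $H$ acts on $X$, then $\cP$ is $H$-linearized. If moreover $\cV$ is $H$-linearized and $\psi$ is equivariant, then $\pi$ is equivariant.
\end{prop}

\begin{proof}
1. Take an affine open set $U$ on which $\cF_X$ is free. Let $A$ be its coordinate superalgebra, and set $V = \cV(U)$ and $R = \wedge_{\overline{A}}(V^*)$. We regard $\psi$ as an element of
$$V^* \otimes_{\overline{A}} P = (V^* \otimes \fd)\big/\fa^{m+1}(V^* \otimes \fd).$$
Choose a representative $D \in V^* \otimes \fd \subseteq R_1 \otimes \fd$. By Lemma \ref{jet}, the map $e_D : A \to R$ does not depend on this choice. The restriction of $D$ to a smaller affine open set is again a representative. So the maps $e_D$ glue to a morphism $\pi : \Pi\cV \to X$.

Write $D = \sum_i r_i \otimes \partial_i$ with $r_i \in V^*$. By \eqref{eD},
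$$e_D(f) \equiv \overline{f} + \sum_i r_i\, \overline{\partial_i f} \pmod{\wedge^{\geq 2}(V^*)}.$$
Thus $\pi_{ev}$ is the identity, and the induced map $\cF_X \to \cV^*$ is the transpose of the surjection $\sigma\psi$. Now apply Part 2 of Lemma \ref{criterion}.

2. The constructions of $\cP$ and $\pi$ make sense over any commutative $K$-algebra $K'$, with $K'$-linear derivations. They commute with extension of scalars, and they are natural with respect to isomorphisms. Apply this to $K' = K[H]$ and the automorphism of $H \times X$ over $H$ given by the action.
\end{proof}

\begin{proof}[Proof of Theorem \ref{splitthm}]
Let $X$ be a smooth superscheme. We show that $\cP$ is locally free, of a rank depending only on $n$ and $m$. We can then take $\cV = \cP$ and $\psi = \mathrm{id}$ in Proposition \ref{cover}.

Locally $A = \overline{A} \otimes \Lambda$, where $\Lambda = \wedge(\xi_1, \ldots, \xi_m)$ and $\overline{A}$ has \'etale coordinates $u_1, \ldots, u_n$. The derivations of $A$ form a free module on the $\partial/\partial u_i$ and $\partial/\partial \xi_a$. So $\fd = \overline{A} \otimes (\Lambda_1^{\oplus n} \oplus \Lambda_0^{\oplus m})$. Modulo the $(m+1)$-th power of the ideal of the diagonal, $\overline{A} \otimes \overline{A}$ is the truncated polynomial algebra over $\overline{A}$ in the elements $v_i = 1 \otimes u_i - u_i \otimes 1$. Hence
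$$P \simeq \overline{A} \otimes (M/\mathfrak{n}^{m+1}M), \qquad M = K[v_1, \ldots, v_n] \otimes (\Lambda_1^{\oplus n} \oplus \Lambda_0^{\oplus m}),$$
where $\mathfrak{n}$ is the augmentation ideal of $K[v_1, \ldots, v_n] \otimes \Lambda_0$. So $P$ is free, and $e = \dim (M/\mathfrak{n}^{m+1}M) - m$.

For a complex supermanifold, use holomorphic principal parts and set $Y = \Pi\cP$. Replace $R \otimes A$ by the sheaf of germs along the diagonal of holomorphic functions on $Y \times X$, and treat $\overline{A} \otimes A_0$ and $R_1 \otimes \fd$ in the same way. Then $D$ is a vector field on $Y \times X$, tangent to the second factor and with coefficients in the nilpotent ideal generated by $\cJ_Y$. The proofs of Lemmas \ref{criterion} and \ref{jet}, the proof of Part 1 of Proposition \ref{cover}, and the computation above apply without change.
\end{proof}

\begin{rem}\label{moduli}
Derivations and principal parts are compatible with \'etale base change, and hence so is the canonical cover. Thus every smooth Deligne--Mumford superstack in characteristic zero has a split odd cover. This applies to the moduli space of super Riemann surfaces, which is itself not projected in genus $\geq 5$ \cite{dw}. Obstruction classes survive a finite \'etale cover because of the trace. For an odd cover with $e > 0$ the supertrace of $1$ is zero, and they need not survive.
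\end{rem}

\begin{rem}\label{obstruction}
If $X$ is smooth and $X_{ev}$ is projective, then a non-canonical split odd cover can be found directly, in any characteristic. Let $T$ be the tangent sheaf of $X_{ev}$. Choose an ample $L$ on $X_{ev}$ such that $\cF_X^* \otimes L$ is globally generated and
$$H^1(T \otimes L^j) = H^1(\cF_X^* \otimes L^j) = 0 \quad \text{for all } j \geq 1.$$
There is a locally split injection $\cF_X \to L^{\oplus d}$. Let $\cO_Y = \wedge(L^{\oplus d})$. Since $\cO_X/\cJ_X^2 = \cO_{X_{ev}} \oplus \cF_X$, we get a map $\cO_X \to \cO_Y/\cJ_Y^2$. As $X$ is smooth, a map to $\cO_Y/\cJ_Y^j$ lifts locally to $\cO_Y/\cJ_Y^{j+1}$. The lifts form a torsor under $T \otimes \wedge^j(L^{\oplus d})$ for even $j$, and under $\cF_X^* \otimes \wedge^j(L^{\oplus d})$ for odd $j$. These sheaves have no $H^1$. So we obtain $Y \to X$, which is an odd cover by Lemma \ref{criterion}.
\end{rem}

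\section{Proof of the main theorem}\label{sec-main}

\subsection{}\label{main1}
We put together the results of the preceding sections.

\begin{proof}[Proof of Theorem \ref{mainthm}]
Set $H = G_{ev}$. Assume (1). Then $X_{ev}$ has an $H$-equivariant immersion into $Gr(W_0; r) \times Gr(W_1; s)$. The product of the two Pl\"ucker bundles gives (2).

Assume (2), and let $L$ be the given line bundle. We claim that there is an $H$-equivariant odd cover $Y \to X$ with an $H$-linearized ample line bundle on $Y$. In positive characteristic we can take $Y = X$, by Lemma \ref{frobenius}. In characteristic zero, choose $N$ such that $\cP \otimes L^N$ is globally generated. Choose a finite-dimensional $H$-submodule $V \subseteq \Gamma(X_{ev}, \cP \otimes L^N)$ which generates it. Then $\cV = V \otimes L^{-N}$ maps equivariantly onto $\cP$. Proposition \ref{cover} gives an equivariant odd cover $Y = \Pi\cV \to X$. The pullback of $L$ along the retraction $Y \to X_{ev}$ is $H$-linearized and ample. This proves the claim, and (1) follows by Lemma \ref{induction} and Proposition \ref{embedding}.

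For the last statement, take $G = 1$. An immersion into a supergrassmannian has closed image iff $X_{ev}$ is proper.
\end{proof}

\subsection{}\label{main2}
The first corollary is the super analogue of Sumihiro's theorem.

\begin{corollary}\label{sumihiro}
Let a smooth connected algebraic supergroup $G$ act on a locally split superscheme $X$ such that $X_{ev}$ is normal. Then $X$ is covered by $G$-stable open supersubschemes, each of which has an equivariant immersion into a supergrassmannian of a finite-dimensional $G$-supermodule. If $X_{ev}$ is quasi-projective, then $X$ itself has such an immersion.
\end{corollary}

\begin{proof}
By \cite{sum}, a normal variety with an action of a connected linear algebraic group is covered by stable quasi-projective open subsets, and every such subset has a linearized ample line bundle. An open subset is $G$-stable iff it is $G_{ev}$-stable, because $G \times X$ and $G_{ev} \times X_{ev}$ have the same underlying space. Apply Theorem \ref{mainthm}.
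\end{proof}

The second corollary concerns arbitrary superschemes.

\begin{corollary}\label{arbitrary}
For a superscheme $X$ the following are equivalent:
\begin{itemize}
\item[(1)]
$X$ has an immersion into a supergrassmannian;
\item[(2)]
$X$ has an immersion into a locally split superscheme with quasi-projective even part;
\item[(3)]
some odd cover of $X$ has an ample line bundle.
\end{itemize}
\end{corollary}

\begin{proof}
Clearly (1) implies (2). The proof of the main theorem gives an odd cover, with an ample line bundle, of the ambient superscheme in (2). Restricting it to $X$ gives (3). Finally, (3) implies (1) by Proposition \ref{embedding}.
\end{proof}

\subsection{}\label{main3}
In positive characteristic, the proof of the main theorem did not use that $X$ is locally split. In characteristic zero this hypothesis cannot be dropped.

\begin{prop}\label{example}
Suppose $\mathrm{char}\, K = 0$. There is a superscheme $X$ with $X_{ev} = \bP^3$ such that every morphism from $X$ to a supergrassmannian is constant on $X_{ev}$.
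\end{prop}

\begin{proof}
The Koszul complex on $\bP^3$ gives a surjection $\cO(-3)^{\oplus 4} \to \Omega^2$ and an exact sequence
\begin{equation}\label{koszul}
0 \to \Omega^2 \to \cU \overset{q}{\longrightarrow} \Omega^1 \to 0, \qquad \cU = \cO(-2)^{\oplus 6}.
\end{equation}
Define a square-zero extension of $\cO$ by $\Omega^2$ as follows:
$$\mathcal{A} = \{ (f, \omega) \in \cO \oplus \cU \mid df = q(\omega) \}, \quad (f, \omega)(f', \omega') = (ff', f\omega' + f'\omega).$$
Set $\cF = \cO(-1) \oplus \cO(-2)^{\oplus 4}$. Since $\cO(-3)^{\oplus 4}$ is a direct summand of $\wedge^2 \cF$, there is an alternating surjection $\mu : \cF \otimes \cF \to \Omega^2$. Set $\cO_X = \mathcal{A} \oplus \cF$, where $\cF$ is odd, $\mathcal{A}$ acts on $\cF$ through $\cO$, and odd elements are multiplied by $\mu$. All products of three odd elements vanish, so this multiplication is associative. We obtain a superscheme with $X_{ev} = \bP^3$.

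Let $\cE$ be locally free on $X$, and let $E_0 \oplus E_1$ be its restriction to $X_{ev}$. We claim that $\deg E_0 = 0$. Write the transition matrices of $\cE$ on an affine open covering in block form,
$$\begin{pmatrix} a_{ij} & b_{ij} \\ c_{ij} & d_{ij} \end{pmatrix}.$$
The off-diagonal blocks of the cocycle condition say that $(b_{ij})$ and $(c_{ij})$ define classes
$$b \in H^1(\mathcal{H}om(E_1, E_0) \otimes \cF), \qquad c \in H^1(\mathcal{H}om(E_0, E_1) \otimes \cF).$$
The upper left block reads $a_{ij}a_{jk} = a_{ik} - b_{ij}c_{jk}$, whence
\begin{equation}\label{det}
\det(a_{ij}) \det(a_{jk}) \det(a_{ik})^{-1} = 1 - \tr(a_{ik}^{-1} b_{ij} c_{jk}).
\end{equation}
Write $\det(a_{ij}) = (g_{ij}, \omega_{ij})$. The cochain $(\omega_{ij}/g_{ij})$ lifts the cocycle $(d\log g_{ij})$, which represents $c_1(E_0) \in H^1(\Omega^1)$. The map $(g, \omega) \mapsto \omega/g$ is a homomorphism from the units of $\mathcal{A}$ to $\cU$. So \eqref{det} shows that the connecting map of \eqref{koszul} sends $c_1(E_0)$ to the image under $-\mu$ of $\tr(b \cup c) \in H^2(\cF \otimes \cF)$.

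Sums of line bundles on $\bP^3$ have no $H^1$ and no $H^2$. Hence $H^2(\cF \otimes \cF) = 0$, and the connecting map is injective. Therefore $c_1(E_0) = 0$, which proves the claim. In the same way $\deg E_1 = 0$.

Apply this to the pullback of the universal quotient under a morphism to $Gr(W; r|s)$. Both Pl\"ucker bundles pull back to the trivial bundle on $\bP^3$, so the morphism is constant there.
\end{proof}

\section{Further properties of smooth superschemes}\label{sec-further}

The ambient supergrassmannian can be chosen to depend only on the dimension. The argument which shows this also works in the analytic setting.

\begin{theorem}\label{kodaira}
Suppose $\mathrm{char}\, K = 0$ and $n + m > 0$. Let $e$ be the number in Theorem \ref{splitthm}, and set $r = 2^e$ and $M = 2r + 2n + m$. Let $X$ be a smooth superscheme or a compact complex supermanifold, of dimension $n|m$. Then $X$ has a closed embedding into $Gr(K^{M|M}; r|r)$ iff $X_{ev}$ is projective.
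\end{theorem}

\begin{proof}
The condition is clearly necessary. Suppose that $X_{ev}$ is projective. Let $Y$ be the product of the canonical cover with $\bA^{0|1}$. It is split, and $\pi : Y \to X$ has relative dimension $0|(e+1)$. In the analytic case, Chow's theorem and GAGA show that $X_{ev}$ and the bundle defining $Y$ are algebraic. So in both cases $Y$ is a superscheme, with an ample line bundle $\cL$ pulled back from $X_{ev}$.

Replace $\cL$ by a power. By Lemma \ref{ample} and quasi-compactness, there are even sections $s_1, \ldots, s_t$ of $\cL$, and a finite-dimensional supersubspace $V \subseteq \Gamma(Y, \cL)$ containing them, with the following properties. Each $Y_{s_i}$ is affine, any two closed points lie in one of these sets, and $V/s_i$ generates the algebra $\cO_Y(Y_{s_i})$. Let $W \subseteq \Gamma(Y, \cL^{4r})$ be spanned by the products of $4r$ elements of $V$. Set $\cE = \pi_*(\cL^{4r})$; it has rank $r|r$.

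Let $Z \subseteq X$ be a closed supersubscheme of length two. Thus $Z$ is a pair of distinct points, or a point together with an even or odd tangent line. Then $\pi^{-1}(Z)$ lies in some $Y_{s_i}$, and its coordinate superalgebra has dimension $4r$. The images in this algebra of the powers of $V/s_i$ form a chain, which increases strictly until it fills the algebra. Hence
$$W \to \Gamma(Z, \cE|_Z)$$
is surjective. The target has superdimension $2r|2r$.

Choose an even linear map $K^{M|M} \to W$. For a fixed $Z$, the maps whose composite to $\Gamma(Z, \cE|_Z)$ is not surjective form a subset of codimension $M - 2r + 1 = 2n + m + 1$. The three kinds of $Z$ move in families of dimension at most $2n + m$. So for a general choice, $K^{M|M} \to \Gamma(Z, \cE|_Z)$ is surjective for every $Z$. In particular $K^{M|M}$ generates $\cE$, and we get a morphism $\varphi : X \to Gr(K^{M|M}; r|r)$.

If $\varphi$ were constant on some $Z$, then the image of $K^{M|M}$ in $\Gamma(Z, \cE|_Z)$ would have superdimension $r|r$. So $\varphi$ is injective on closed points and on even and odd tangent spaces. Since $X_{ev}$ is projective, $\varphi_{ev}$ is a closed embedding. By Lemma \ref{criterion}, so is $\varphi$.
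\end{proof}

We now answer (Q3), in any characteristic $\neq 2$.

\begin{theorem}\label{quotient}
Let $X$ be a connected locally split superscheme such that $X_{ev}$ is smooth or quasi-projective.

1. Every coherent sheaf on $X$ is a quotient of a locally free sheaf of finite rank.

2. There are an affine superscheme $Z$ and an algebraic supergroup $G$ acting freely on $Z$, such that $X \simeq Z \tilde{/} G$.
\end{theorem}

\begin{proof}
In both cases $X_{ev}$ has an ample family of line bundles. Hence every coherent sheaf on $X_{ev}$ is a quotient of a locally free one (\cite{tt}, Section 2.1).

1. Let $\cG$ be coherent on $X$. In positive characteristic, pull the ample family and its sections back along the morphism $\phi_X$ from Lemma \ref{frobenius}. The non-vanishing loci of the sections do not change, so we obtain an ample family on $X_0$. Thus $\cG_0$ and $\cG_1$ are quotients of locally free sheaves on $X_0$, and it remains to tensor these with $\cO_X$.

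In characteristic zero, $\cP$ is a quotient of a locally free sheaf. So Proposition \ref{cover} gives a split odd cover $Y \to X$. The sheaf $\cG' = \mathcal{H}om_{\cO_X}(\cO_Y, \cG)$ is coherent on $Y$, and evaluation at $1$ maps it onto $\cG$. Since $\cG'$ is coherent over the subalgebra $\cO_{X_{ev}} \subseteq \cO_Y$, it is a quotient of a locally free $\cO_{X_{ev}}$-supermodule $\mathcal{W}$. We get $\cO_X$-linear surjections
$$\cO_Y \otimes_{\cO_{X_{ev}}} \mathcal{W} \to \cG' \to \cG,$$
and the first sheaf is locally free over $\cO_X$.

2. By the Jouanolou--Thomason lemma (\cite{wei}, Proposition 4.4), there is a torsor $T \to X_{ev}$ under a vector bundle such that $T$ is affine. Equivalently, there is a surjection $\cU \to \cO_{X_{ev}}$ from a locally free sheaf such that the scheme $T$ of pre-images of $1$ is affine. By Part 1, there is a locally free sheaf $\cE$ on $X$, say of rank $r|s$, which maps onto the fiber product $\cU \times_{\cO_{X_{ev}}} \cO_X$. Let $\lambda : \cE \to \cO_X$ be the resulting surjection.

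Let $Z \to X$ be the superscheme of homogeneous bases $e_1, \ldots, e_{r+s}$ of $\cE$, with the even vectors first, such that $\lambda(e_1) = 1$ and $\lambda(e_i) = 0$ for $i > 1$. Let $G \subseteq GL(r|s)$ be the stabilizer of the first coordinate function. Then $Z \to X$ is a $G$-torsor, trivial locally in the Zariski topology. So $G$ acts freely and $Z \tilde{/} G = X$.

The image of $e_1$ in $\cU$ defines a morphism $Z_{ev} \to T$ over $X_{ev}$. Both schemes are affine over $X_{ev}$, so this morphism is affine. Hence $Z_{ev}$ is affine, and so is $Z$.
\end{proof}

\section{Superstacks}\label{sec-stacks}

In this section $\mathrm{char}\, K = 0$. We refer to \cite{bh} for algebraic superstacks. Let $\cX$ be a connected algebraic superstack, smooth and of finite type over $K$, with affine diagonal. Fix a smooth surjection $U \to \cX$ from a smooth affine superscheme. The restriction $\cX_{ev}$ of $\cX$ to purely even algebras is a smooth algebraic stack, with affine diagonal and with atlas $U_{ev}$. We call a morphism $\cY \to \cX$ an \emph{odd cover} if its base change to $U$ is an odd cover of superschemes.

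\begin{theorem}\label{stackthm}
Let $\cX$ be as above.

1. If $\cX_{ev} \simeq [\Spec A/H]$ with $H$ reductive, then $\cX \simeq [Z/GL(r|s)]$ for a smooth affine superscheme $Z$.

2. Suppose that the stabilizer of $x \in \cX(K)$ has reductive even part. Then there are a smooth affine superscheme $Z$, an affine \'etale morphism $[Z/GL(r|s)] \to \cX$, and a point over $x$ which has the same stabilizer as $x$.
\end{theorem}

One cannot replace $GL(r|s)$ by the stabilizer of $x$, as one does in the even case. A counterexample is the classifying superstack of the family of supergroups $D(2,1;\alpha)$ over the curve of parameters $\alpha$. Its stabilizers all have the same dimension, but their Lie superalgebras vary.

We shall use the usual description of infinitesimal lifts. An object $\xi \in \cX(B)$ has a tangent complex $T_\xi = [T^{-1} \to T^0]$ of finitely generated projective $B$-supermodules. It is well defined up to quasi-isomorphism and compatible with base change. For a $K$-point, $H^{-1}(T_\xi)$ is the Lie superalgebra of the stabilizer. Let $B' \to B$ be a square-zero extension with kernel $I$. Then $\xi$ lifts to $B'$. The isomorphism classes of lifts form a torsor under $H^0(T_\xi \otimes_B I)_0$, and the automorphism group of a lift is $H^{-1}(T_\xi \otimes_B I)_0$. Indeed, \'etale locally $\xi$ factors through $U$, and then this is the lifting property of the smooth morphisms $U \to \Spec K$ and $U \times_{\cX} U \to U$. The local statements globalize because quasi-coherent sheaves on $\Spec B$ have no higher cohomology.

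Suppose in addition that a reductive group $H$ acts on $B' \to B$, and that $\xi$ is equivariant. Then the two groups above are rational $H$-modules. The obstruction to finding an invariant class of lifts lies in $H^1(H, H^0(T_\xi \otimes_B I)_0)$. The obstruction to representing an invariant class by an equivariant lift lies in $H^2(H, H^{-1}(T_\xi \otimes_B I)_0)$. Both cohomology groups vanish.

Now let $\cX_{ev} = [\Spec A/H]$ with $H$ reductive, and let $\xi \in \cX(A)$ be the tautological equivariant object. Since $A$ is purely even, $T_\xi$ is the direct sum of an even complex and an odd complex. Denote the latter by $T_{odd}$.

\begin{lemma}\label{stackcover}
Let $V$ be an $H$-equivariant projective $A$-module of finite constant rank, with an equivariant surjection $\psi : V \to H^0(T_{odd})$. Set $B = \wedge_A(V^*)$. Then there is an odd cover $\pi : [\Spec B/H] \to \cX$ of relative dimension $0|e$, where $e = \mathrm{rank}\, V - \mathrm{rank}\, T^0_{odd} + \mathrm{rank}\, T^{-1}_{odd}$.
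\end{lemma}

\begin{proof}
The object $\xi$ has a trivial lift to $A \oplus V^*$. Translate its class by the invariant element $\psi \in H^0(T_{odd}) \otimes_A V^*$, and represent the result by an equivariant lift. Then lift equivariantly to $B/\wedge^{> j}(V^*)$ for $j = 2, 3, \ldots$. After finitely many steps we have an equivariant object of $\cX(B)$. This is a morphism $\pi : [\Spec B/H] \to \cX$ which is the identity on even parts.

Set $P = \Spec B \times_{\cX} U$. This superscheme is affine, since the diagonal of $\cX$ is affine. It is smooth, being smooth over $\Spec B$. The base change of $\pi$ to $U$ is $[P/H] \to U$. The morphism $P_{ev} \to U_{ev}$ is an $H$-torsor. Since $\psi$ is surjective, $P \to U$ is surjective on odd tangent spaces.

Consider the morphism $H \times P \to P \times P$ given by the action and the projection. It is a closed immersion on even parts. It is injective on odd tangent spaces, because $H$ is even. By Lemma \ref{criterion} it is a closed immersion. Moreover, every $H$-module is injective. These are the conditions (2) of \cite{mz}, Theorem 7.1. That theorem shows that $P \to Q = \Spec K[P]^H$ is an $H$-torsor.

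Thus $[P/H] = Q$ is a smooth affine superscheme, $Q_{ev} = U_{ev}$, and $Q \to U$ is surjective on odd tangent spaces. By Lemma \ref{criterion}, $Q \to U$ is an odd cover. Its relative dimension is the difference of the odd dimensions of $P$ and $U$, which is $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stackthm}]
1. Choose a finite-dimensional $H$-submodule $V'$ which generates the $A$-module $H^0(T_{odd})$. Lemma \ref{stackcover}, with $V = A \otimes V'$, gives an odd cover $\pi : \cY = [\Spec B/H] \to \cX$. Let $\mathcal{W}$ be the vector bundle on $\cY$ defined by a faithful $H$-module $W$. Set $\cE = \pi_*(\cO_{\cY} \oplus \mathcal{W})$. This sheaf is locally free, say of rank $r|s$. Let $Z \to \cX$ be its $GL(r|s)$-torsor of bases. Then $\cX = [Z/GL(r|s)]$, and $Z$ is a smooth superstack of finite type with affine diagonal. We must show that $Z$ is an affine superscheme.

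First we show that the stabilizer $G_x$ of any $x \in \cX(K)$ acts faithfully on $\cE(x)$. The fiber $Y_x = \pi^{-1}(x)$ is isomorphic to $\bA^{0|e}$, and
$$\cE(x) = K[Y_x] \oplus \Gamma(Y_x, \mathcal{W}).$$
The kernel $N$ of the action acts trivially on $Y_x$, so it fixes the $K$-point $y$ of $Y_x$. The stabilizer of $y$ in $G_x$ is the automorphism group of $y$ in $\cY$, which is a closed subgroup of $H$. Thus $N \subseteq H$. Since $N$ acts trivially on the fiber $\mathcal{W}(y) = W$, it is trivial.

Consequently all $K$-points of $Z$ have trivial stabilizers. The stack $Z_{ev}$ is affine over $[\Spec A/H]$, so it has the form $[\Spec A'/H]$, where $H$ acts with trivial stabilizers. By Luna's slice theorem \cite{luna}, $Z_{ev} = \Spec (A')^H$.

Finally, apply Lemma \ref{stackcover} to each connected component of $Z$, with the trivial group in place of $H$. Since the stabilizers are trivial, $T^{-1}_{odd} \to T^0_{odd}$ is now injective at every closed point. So $H^0(T_{odd})$ is projective, and we may take it for $V$. We get an odd cover of relative dimension $0|0$, that is, an isomorphism, from an affine superscheme onto the component.

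2. Let $H$ be the stabilizer of $x$ in $\cX_{ev}$. It is linearly reductive, and $\cX_{ev}$ has affine diagonal. By the main theorem of \cite{ahr}, there is an affine \'etale morphism $[\Spec A/H] \to \cX_{ev}$ with a point over $x$ at which it is an isomorphism on stabilizers. We may assume that its source is connected.

Such a morphism is an affine \'etale $U_{ev}$-scheme with a descent datum on $(U \times_{\cX} U)_{ev}$. \'Etale morphisms lift uniquely along nilpotent closed immersions. So the scheme and its descent datum lift to $U$ and $U \times_{\cX} U$. We obtain an affine \'etale morphism $\cX' \to \cX$ with $\cX'_{ev} = [\Spec A/H]$. The stabilizer of the chosen point of $\cX'$ is open in $G_x$ and has the same even part, so it equals $G_x$. Now apply Part 1 to $\cX'$.
\end{proof}

\end{document}
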